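\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zo}[1]{\mathbb{Z}_0\langle #1\rangle}

\begin{document}
\title{The Space of 2-Linkages of an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For sets $R$ and $S$ of vertices of a finite graph $G$, let $P(G;R,S)$ be the module generated by the tensors $(r-r')\otimes(s-s')$ for which $r,r'\in R$ and $s,s'\in S$ are joined by two disjoint paths. Chen, van der Holst, Norine and Thomas described this module when $G$ is $2$-connected and has no $2$-separation of a certain kind.

We describe it for every graph: it is the common kernel of the link forms of those cyclic orderings of the terminals that admit no cross. The quotient by $P(G;R,S)$ is therefore free, and we compute its rank from the blocks of $G$. For three or more paths, the corresponding quotient can have torsion.
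\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X$, let $\Zo{X}$ be the module of formal sums of elements of $X$ whose integer coefficients add up to zero. Given finite sets $R$ and $S$, put
\[
M(R,S)=\Zo{R}\otimes\Zo{S}.
\]
We view $z=\sum z(r,s)\,r\otimes s\in M(R,S)$ as an integer matrix in which every row and every column has sum zero. We set $z(r,s)=0$ outside $R\times S$, and write $z(X,Y)$ for the sum of the entries in $X\times Y$. The submodule of matrices with $z(v,v)=0$ for all $v\in R\cap S$ is called $L(R,S)$. For $r\ne r'$ and $s\ne s'$, put $c(rr';ss')=(r-r')\otimes(s-s')$.

Let $G=(V,E)$ be a finite simple graph and let $R,S\subseteq V$. The vertices in $R\cup S$ are the \emph{terminals}. An \emph{$(rr';ss')$-linkage} consists of a path from $r$ to $r'$ and a disjoint path from $s$ to $s'$; its \emph{tensor} is $c(rr';ss')$. The tensors of the linkages with $r,r'\in R$ and $s,s'\in S$ generate a submodule $P(G;R,S)$ of $L(R,S)$.

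Let $\Omega$ be a cyclic ordering of the disjoint union $R\sqcup S$, in which each vertex of $R\cap S$ has two copies. Cut $\Omega$ anywhere to get a linear order $\prec$, and define the \emph{link form} of $\Omega$ on $M(R,S)$ by
\[
\lk(z;\Omega)=\sum_{r\in R,\ s\in S,\ r\prec s}z(r,s).
\]
Pairs $\{r,r'\}\subseteq R$ and $\{s,s'\}\subseteq S$ \emph{interlace} if their elements alternate in $\Omega$. A linkage whose two pairs of ends interlace is a \emph{cross}, and $\Omega$ is \emph{cross-free} if $G$ contains no cross.

A cyclic ordering $\Omega$ of $R\cup S$ yields one of $R\sqcup S$ when the two copies of each common vertex are placed next to each other. On $L(R,S)$ it does not matter which copy comes first, and $\lk$ is half of the form called $\mathrm{link}$ in \cite{CHNT}. As in that paper, $R$ and $S$ \emph{cross} in such an ordering if four distinct terminals form interlacing pairs, one from $R$ and one from $S$, or if $R=S$ and $|R|=3$.

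Let $t_1,\dots,t_m$ be distinct vertices of a graph $H$. Suppose that $A_1,\dots,A_k$ are disjoint vertex sets avoiding all $t_i$, that no edge joins two of them, and that each has at most three neighbors. Delete each $A_j$ and make its neighbors pairwise adjacent. We call $(H,t_1,\dots,t_m)$ \emph{nearly planar} if, for some choice of the $A_j$, the resulting graph can be drawn in a disc with $t_1,\dots,t_m$ on the boundary in this order, so that each neighborhood of size three bounds a face.

A separation $(G_1,G_2)$ of $G$ with $V(G_1\cap G_2)=\{w_1,w_2\}\ne V(G_2)$ is a \emph{sided $(R,S)$-separation} if $G_1-\{w_1,w_2\}$ avoids $S$ and contains $u_1,u_2\in R$ such that $G_1$ has both a $(u_1w_1;u_2w_2)$- and a $(u_1w_2;u_2w_1)$-linkage. Our starting point is the following result of Chen, van der Holst, Norine and Thomas.

\begin{theorem}[\cite{CHNT}]\label{thm:old}
Suppose that $G$ is $2$-connected and has no sided $(R,S)$- or $(S,R)$-separation. Then $P(G;R,S)\ne L(R,S)$ if and only if $R\cup S$ has a cyclic ordering $\Omega$ in which $R$ and $S$ cross and $(G,\Omega)$ is nearly planar. This in turn holds if and only if $P(G;R,S)$ is the kernel of $\lk(\cdot;\Omega)$ on $L(R,S)$ for some cyclic ordering $\Omega$ of $R\cup S$ in which $R$ and $S$ cross.
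\end{theorem}

Our main theorem makes no assumption on $G$, $R$ or $S$.

\begin{theorem}\label{thm:main}
Let $G$ be a graph and let $R,S\subseteq V(G)$. An element $z\in M(R,S)$ belongs to $P(G;R,S)$ if and only if $\lk(z;\Omega)=0$ for every cross-free cyclic ordering $\Omega$ of $R\sqcup S$. In particular, $M(R,S)/P(G;R,S)$ and $L(R,S)/P(G;R,S)$ are free abelian groups.
\end{theorem}

The next two theorems determine the rank. We say that $G$ is \emph{$d$-split}, where $d\ge3$, if one of $R,S$ consists of two vertices whose deletion leaves exactly $d$ components meeting the other set. Let $\Omega$ be a cyclic ordering of $R\cup S$ in which $R$ and $S$ cross. Its \emph{runs} are the maximal intervals contained in $R\setminus S$, the maximal intervals contained in $S\setminus R$, and the single vertices of $R\cap S$. List them in cyclic order as $I_1,\dots,I_m$. Let $G^\Omega$ arise from $G$ by adding, for each $i$, a new vertex $t_i$ whose set of neighbors is $I_i$.

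\begin{theorem}\label{thm:two}
Let $G$ be $2$-connected. If $G$ is $d$-split, then $L(R,S)/P(G;R,S)\cong\Z^{d-1}$. If $G$ is not $d$-split for any $d\ge3$, then this quotient is $0$ or $\Z$, and the following are equivalent:
\begin{enumerate}
\item $P(G;R,S)\ne L(R,S)$;
\item $R$ and $S$ cross in some cyclic ordering $\Omega$ of $R\cup S$ for which $(G^\Omega,t_1,\dots,t_m)$ is nearly planar;
\item $R$ and $S$ cross in some cyclic ordering $\Omega$ of $R\cup S$ for which $P(G;R,S)$ is the kernel of $\lk(\cdot;\Omega)$ on $L(R,S)$.
\end{enumerate}
\end{theorem}

A split graph has a sided separation, so the graphs of Theorem~\ref{thm:old} fall under the second case. In general the vertices $t_i$ are needed. For example, take a cycle $r_1s_1r_2s_2r_3s_3$ and add a vertex $r_0$ adjacent to $s_1$ and $s_3$; let $R$ consist of the $r_i$ and $S$ of the $s_i$. Then (2) holds, with $A_1=\{r_0,r_1\}$. But all vertices are terminals and $G$ is not outerplanar, so $(G,\Omega)$ is never nearly planar.

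Now let $G$ be connected. For a vertex $v$, let $\Pi_v$ be the partition of $V$ into $\{v\}$ and the components of $G-v$. For a block $B$ (possibly a single edge), let $\Pi_B$ be the partition of $V$ into the components of $G-E(B)$. Each of these contains exactly one vertex of $B$, with which we identify it. For a vertex or block $t$, let $R_t$ and $S_t$ be the sets of parts of $\Pi_t$ that meet $R$ and $S$, respectively. For $z\in M(R,S)$, let $z_t\in M(R_t,S_t)$ be the matrix whose entries are the numbers $z(X,Y)$ with $X,Y\in\Pi_t$. Finally, put $\delta(R,S)=0$ if $\min(|R|,|S|)\le1$, put $\delta(R,S)=1$ if $R=S$ and $|R|=2$, and put $\delta(R,S)=|R\cap S|$ otherwise.

\begin{theorem}\label{thm:blocks}
Let $G$ be connected with at least one edge, and let $R,S\ne\emptyset$. An element $z\in M(R,S)$ belongs to $P(G;R,S)$ if and only if $z_v=0$ for every vertex $v$ and $z_B\in P(B;R_B,S_B)$ for every block $B$. Moreover,
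\[
\rank L(R,S)/P(G;R,S)=\sum_{v\in V}(|R_v|-1)(|S_v|-1)+\sum_Bq_B-b-\delta(R,S),
\]
where $q_B$ is the rank of $L(R_B,S_B)/P(B;R_B,S_B)$, and $b$ is the number of blocks with $R_B=S_B$ and $|R_B|=2$.
\end{theorem}

Here $q_B=0$ if $B$ is an edge, and Theorem~\ref{thm:two} gives $q_B$ otherwise. Disconnected graphs reduce to their components by Lemma~\ref{lem:components}.

One may ask whether some family of integer-valued forms plays the same role for more than two paths. It does not. For $R_1,\dots,R_k\subseteq V$, let $P(G;R_1,\dots,R_k)$ be generated by the tensors $\bigotimes_i(u_i-u_i')$ for which $G$ has $k$ disjoint paths, the $i$th joining $u_i,u_i'\in R_i$.

\begin{theorem}\label{thm:torsion}
For every $k\ge3$ there is a $(2k-3)$-connected graph $G$ with pairwise disjoint vertex sets $R_1,\dots,R_k$ such that $P(G;R_1,\dots,R_k)$ has index $2$ in $\Zo{R_1}\otimes\dots\otimes\Zo{R_k}$.
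\end{theorem}

Our proofs do not use Theorem~\ref{thm:old}, and the two paths theorem is needed only for condition (2) of Theorem~\ref{thm:two}. The strategy of clearing the entries at an edge and then contracting it was used for $2$-cycles by van der Holst, Norine and Thomas \cite{HNT}. Theorem~\ref{thm:blocks} resembles the formula of Ko and Park \cite{KP} for the first homology of the pure $2$-braid group of a graph, which we do not use.

\section{Link Forms}

This section collects the linear algebra that we need. When $G,R,S$ are clear, we abbreviate the three modules to $M$, $L$ and $P$. For any $r_0\in R$ and $s_0\in S$, each $z\in M$ has the expansion
\begin{equation}\label{eq:expand}
z=\sum_{r\ne r_0,\ s\ne s_0}z(r,s)\,c(rr_0;ss_0).
\end{equation}
A vertex set is \emph{connected} if it induces a connected subgraph. We often use that
\begin{equation}\label{eq:conn}
\Zo{R\cap X}\otimes\Zo{S\cap Y}\subseteq P\qquad\text{for disjoint connected sets $X$ and $Y$.}
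\end{equation}
Exchanging $R$ and $S$ transposes all matrices and changes the sign of $\lk$, so the two sets play symmetric roles.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item The form $\lk(\cdot;\Omega)$ does not depend on where $\Omega$ is cut. Its value on $c(rr';ss')$ is $\pm1$ if the two pairs interlace, and $0$ otherwise. Hence $\Omega$ is cross-free if and only if $\lk(\cdot;\Omega)$ vanishes on $P$.
\item For $X\subseteq R$ and $Y\subseteq S$, the map $z\mapsto z(X,Y)$ is a link form.
\item For maps $\alpha:R\to R'$ and $\beta:S\to S'$, the composition of $\alpha\otimes\beta$ with a link form on $M(R',S')$ is a link form on $M(R,S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving the first element to the end changes $\lk$ by a row sum or a column sum. If we cut just before $r$, then row $r$ of $c(rr';ss')$ contributes $0$, and row $r'$ contributes $\pm1$ if $r'$ lies between $s$ and $s'$, and $0$ otherwise. This proves (1). For (2), list $X$, $Y$, $R\setminus X$, $S\setminus Y$ in this order. For (3), replace each element of $R'\sqcup S'$ by its preimages, in any order.
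\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Omega$ be a cyclic ordering of $R\cup S$. Then $\lk(\cdot;\Omega)$ is nonzero on $L$ if and only if $R$ and $S$ cross in $\Omega$.
\end{lemma}
\begin{proof}
If $R=S=\{u_1,u_2,u_3\}$, then $L$ is generated by $\sum_{i\bmod 3}(u_i\otimes u_{i+1}-u_{i+1}\otimes u_i)$, on which $\lk$ is $\pm1$. Together with Lemma~\ref{lem:forms}(1), this proves sufficiency.

Suppose that $R$ and $S$ do not cross. Then $|R\cap S|\le2$, since three common vertices and any fourth terminal form interlacing pairs. We may assume that $|R|,|S|\ge2$. It suffices to show that $L$ is generated by tensors $c(rr';ss')$ on four distinct vertices. If $R\subseteq S$, then $R=\{r,r'\}$ and $L=(r-r')\otimes\Zo{S\setminus R}$. The case $S\subseteq R$ is symmetric. Otherwise apply \eqref{eq:expand} with $r_0\in R\setminus S$ and $s_0\in S\setminus R$.
\end{proof}

\begin{lemma}\label{lem:delta}
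The rank of $M/L$ is $\delta(R,S)$.
\end{lemma}
\begin{proof}
If $\min(|R|,|S|)\le1$, then $M=0$. If $R=S$ has two elements, then $M\cong\Z$ and $L=0$. Otherwise, for each $v\in R\cap S$ there are distinct $r\in R\setminus\{v\}$ and $s\in S\setminus\{v\}$, and the only nonzero diagonal entry of $c(vr;vs)$ is at $v$.
\end{proof}

\section{Linkages in 2-Connected Graphs}

Throughout this section $G$ is $2$-connected. A \emph{guide} for $G$ is a cyclic ordering $\Omega$ of $R\cup S$ such that every $z\in L$ with $\lk(z;\Omega)=0$ belongs to $P$. Our aim is to find a guide whenever $G$ is not split.

\begin{lemma}\label{lem:guide}
Let $\Omega$ be a guide. If $\Omega$ has a cross, then $P=L$; otherwise $P$ is the kernel of $\lk(\cdot;\Omega)$ on $L$. If $\Omega'$ is any cross-free cyclic ordering of $R\cup S$ in which $R$ and $S$ cross, then the kernels of $\lk(\cdot;\Omega)$ and $\lk(\cdot;\Omega')$ on $L$ both equal $P$.
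\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:forms}(1). The two kernels $N$ and $N'$ satisfy $N\subseteq P\subseteq N'$. The group $L/N$ is cyclic, and $L/N'\cong\Z$ by Lemma~\ref{lem:cross}. Hence the surjection $L/N\to L/N'$ is an isomorphism.
\end{proof}

We use three standard facts. First, two disjoint connected sets in a connected graph extend to a partition of the vertices into two connected sets. Second, call an edge $vx$ \emph{contractible} if $G-\{v,x\}$ is connected. When $|V|\ge4$, the graph $G/vx$ is $2$-connected if $vx$ is contractible, and $G-vx$ is $2$-connected if it is not. Third, for every edge $vx$ there is a linear order of $V$, beginning with $v$ and ending with $x$, in which all initial and final segments are connected. This is an \emph{$st$-numbering} \cite{LEC}.

\begin{lemma}\label{lem:twoterminals}
Let $S=\{s,s'\}$. If $G-S$ is disconnected, then $P$ consists of the $z\in L$ with $z(K,\{s\})=0$ for every component $K$ of $G-S$. If $d\ge3$ components of $G-S$ meet $R$, then $L/P\cong\Z^{d-1}$. If at most two do, then $G$ has a guide.
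\end{lemma}
\begin{proof}
We have $L=\Zo{R\setminus S}\otimes(s-s')$. Suppose that $G-S$ is disconnected. The first path of any linkage lies in one component, and each component is avoided by some path from $s$ to $s'$. Hence $P=\bigoplus_K\Zo{R\cap K}\otimes(s-s')$, which gives the first two assertions.

For the last one, we find a partition $V\setminus S=X_1\cup X_2$, with empty parts allowed, such that $\Zo{R\cap X_i}\otimes(s-s')\subseteq P$ for $i=1,2$. If $G-S$ is disconnected, take unions of components, each containing at most one component that meets $R$. If $G-S$ is connected and $ss'\in E$, take $X_2=\emptyset$. Otherwise, extend the interiors of two internally disjoint paths from $s$ to $s'$ to a partition of $V\setminus S$ into two connected sets. In the ordering $s,\,R\cap X_1,\,s',\,R\cap X_2$, the link form of $y\otimes(s-s')$ is $-\sum_{r\in X_1}y(r)$. So this ordering is a guide.
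\end{proof}

In the next two lemmas, $|V|\ge4$ and $vx$ is a contractible edge. We write $\pi$ for the contraction map, and give $G/vx$ the terminal sets $R'=\pi(R)$ and $S'=\pi(S)$. An \emph{expansion} of a cyclic ordering of $R'\cup S'$ is obtained by replacing the contracted vertex by the terminals among $v,x$, placed consecutively in either order.

\begin{lemma}\label{lem:contract}
Let $\Omega$ be an expansion of a guide $\Omega'$ for $G/vx$. If $z\in L$ satisfies $z(v,x)=z(x,v)=0$ and $\lk(z;\Omega)=0$, then $z\in P$.
\end{lemma}
\begin{proof}
The matrix $z'=(\pi\otimes\pi)z$ lies in $L(R',S')$, and $\lk(z';\Omega')=\lk(z;\Omega)=0$. Hence $z'\in P(G/vx;R',S')$. Every linkage of $G/vx$ lifts to a linkage of $G$ in which one path avoids both $v$ and $x$. The tensor of the lift has zero entries at $(v,x)$ and $(x,v)$. After subtracting such tensors from $z$, we may assume that $z'=0$. Then
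\[
z=(v-x)\otimes y+y'\otimes(v-x),\qquad y\in\Zo{S\setminus\{v,x\}},\quad y'\in\Zo{R\setminus\{v,x\}},
\]
where $y=0$ unless $v,x\in R$, and $y'=0$ unless $v,x\in S$. Both terms are in $P$ by \eqref{eq:conn}, because $G-\{v,x\}$ is connected.
\end{proof}

\begin{lemma}\label{lem:uncontract}
Suppose that $v\notin S$, that $|R'|,|S'|\ge3$, and that $G/vx$ has a guide. Then $G$ has a guide, and it can be chosen so that $v$ and $x$ are consecutive if both are terminals.
\end{lemma}
\begin{proof}
Every $z\in L$ has $z(x,v)=0$. If $v\notin R$ or $x\notin S$, then also $z(v,x)=0$, and Lemma~\ref{lem:contract} applies. So let $v\in R$ and $x\in S$. The sets $R^\circ=R\setminus\{v,x\}$ and $S^\circ=S\setminus\{v,x\}$ have at least two elements each.

Suppose that $G$ has a $(vr;xs)$-linkage with $r\in R^\circ$ and $s\in S^\circ$. In one of the two expansions $\Omega$ of the guide for $G/vx$, this linkage is not a cross. If $z\in L$ and $\lk(z;\Omega)=0$, then Lemma~\ref{lem:contract} applies to $z-z(v,x)c(vr;xs)$. Hence $\Omega$ is a guide.

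Suppose now that there is no such linkage. Take an $st$-numbering $<$ from $v$ to $x$, and let $\Omega$ be the cyclic ordering that it induces on the terminals. Then $s\le r$ for all $s\in S^\circ$ and $r\in R^\circ$, since otherwise an initial segment and its complement would contain a $(vr;xs)$-linkage. So a pair $(r,s)\in R\times S$ with $r<s$ has $r=v$ or $s=x$, and therefore $\lk(z;\Omega)=-z(v,x)$ for all $z\in L$.

Let $r_1$ be the first vertex of $R^\circ$ and $s_1$ the last vertex of $S^\circ$. We claim that
\begin{equation}\label{eq:twoparts}
\Zo{R\setminus\{r_1\}}\otimes\Zo{S^\circ}\subseteq P
\qquad\text{and}\qquad
\Zo{R^\circ}\otimes\Zo{S\setminus\{s_1\}}\subseteq P.
\end{equation}
Let $X$ be the initial segment ending at $r_1$, let $Y=V\setminus X$, and let $K$ be the component of $G[X]-v$ containing $r_1$. Any other component $K'$ of $G[X]-v$ has a neighbor in $Y$, as $G-v$ is connected. If $K'$ contained some $s\in S^\circ$, then the connected sets $K\cup\{v\}$ and $K'\cup Y$ would contain a $(vr_1;xs)$-linkage. Hence $S^\circ\subseteq K$. The set $Y\cup\{v\}$ is connected and contains $R\setminus\{r_1\}$, so the first inclusion follows from \eqref{eq:conn}. The second follows by reversing the order and exchanging the roles of $(v,R)$ and $(x,S)$.

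Let $z\in L$ with $z(v,x)=0$, and choose $r_2\in R^\circ\setminus\{r_1\}$ and $s_2\in S^\circ\setminus\{s_1\}$. Rows $v$ and $x$ of $z$ are supported on $S^\circ$. Working modulo $P$, we can move them into row $r_2$ by the first inclusion in \eqref{eq:twoparts}. By the second, we can then move every column other than $s_1$ and $s_2$ into column $s_2$. What remains is an element $y\otimes(s_1-s_2)$ of $L$ with $y\in\Zo{R^\circ}$. Its diagonal vanishes, so $y$ is supported on vertices after $s_1$. It lies in $P$ by \eqref{eq:conn}, applied to the initial segment ending at $s_1$ and its complement. Thus $\Omega$ is a guide.
\end{proof}

\begin{theorem}\label{thm:guide}
Every $2$-connected graph that is not split has a guide.
\end{theorem}
\begin{proof}
If $\min(|R|,|S|)\le1$, then $L=0$. If $\min(|R|,|S|)=2$, use Lemma~\ref{lem:twoterminals}. For $|R|,|S|\ge3$ we use induction on $|V|+|E|$. If $|V|=3$, then $R=S=V$, and $\lk$ is injective on $L\cong\Z$. So let $|V|\ge4$. A guide for a spanning subgraph is a guide for $G$, so we may assume that every edge is contractible.

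By Lemma~\ref{lem:uncontract} and symmetry, we are done if some edge with an end outside $R\cap S$ can be contracted so that $|R'|,|S'|\ge3$. Assume that there is no such edge. Then $V=R\cup S$, and no edge joins $R\setminus S$ to $S\setminus R$. Moreover, $|R|=3$ if $R\setminus S\ne\emptyset$, and $|S|=3$ if $S\setminus R\ne\emptyset$.

Suppose that $R\ne S$. Then both differences are nonempty and $|R|=|S|=3$. As $R\cap S$ separates $G$, we have $R=\{r,u,u'\}$ and $S=\{s,u,u'\}$, and $rusu'$ is a cycle of $G$. By \eqref{eq:expand}, $L$ is generated by $c(ru;su')$ and $c(ru';su)$. So $P=L$, and every ordering is a guide.

Finally, let $R=S=V$. Choose an edge $vx$ and two further vertices. By Menger's theorem, we can name them $r$ and $s$ so that $G$ has a $(vr;xs)$-linkage. Let $\Omega$ be an expansion of a guide for $G/vx$ in which $\{v,r\}$ and $\{x,s\}$ do not interlace. Both $c(vr;xs)$ and $c(xs;vr)$ lie in $P$ and have link form zero. If $z\in L$ and $\lk(z;\Omega)=0$, then Lemma~\ref{lem:contract} applies to
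\[
z-z(v,x)\,c(vr;xs)-z(x,v)\,c(xs;vr).
\]
Hence $\Omega$ is a guide.
\end{proof}

\section{Linkages and Nearly Planar Graphs}

We now characterize the cross-free orderings of a $2$-connected graph. We rely on the two paths theorem \cite{Seymour,Thomassen} in its version for a cyclic sequence of vertices \cite{RS}; proofs can also be found in \cite{KTW,HP}.

\begin{theorem}\label{thm:twopaths}
Let $t_1,\dots,t_m$ be distinct vertices of a graph $H$, where $m\ge3$. Then $(H,t_1,\dots,t_m)$ is nearly planar if and only if there are no indices $i<j<k<l$ for which $H$ has a $(t_it_k;t_jt_l)$-linkage with no internal vertex in $\{t_1,\dots,t_m\}$.
\end{theorem}

Four distinct terminals that form interlacing pairs from $R$ and $S$ lie in four distinct runs. Indeed, a run containing two of them would contain one from each pair, whereas a run with more than one vertex avoids $R$ or $S$.

\begin{lemma}\label{lem:runs}
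Let $G$ be $2$-connected, and let $\Omega$ be a cross-free cyclic ordering of $R\cup S$ in which $R$ and $S$ cross. If terminals $u_1,u_2,u_3,u_4$ lie in four distinct runs and occur in this order, then $G$ has no $(u_1u_3;u_2u_4)$-linkage.
\end{lemma}
\begin{proof}
Suppose that it has one, and extend the two paths to a partition of $V$ into connected sets $X$ and $Y$. Keep one terminal from each run, including the $u_i$, and remove the other terminals from $R$, $S$ and $\Omega$. By the remark above, $R$ and $S$ still cross. We now have the following situation:
\begin{quote}
$G$ is $2$-connected, $\Omega$ is cross-free, $R$ and $S$ cross, every run is a single vertex, and $V$ is partitioned into connected sets $X$ and $Y$ such that the terminals in $X$ do not form an interval of $\Omega$.
\end{quote}
Choose such a situation with $|V|+|E|$ minimum. Each of $X$ and $Y$ contains at least two terminals.

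Let $vx$ be an edge of $G[X]$. If it is not contractible, then some component of $G-\{v,x\}$ avoids $Y$ and contains the interior of a path from $v$ to $x$. We could then delete $vx$, contrary to minimality. So $vx$ is contractible. Both its ends are terminals, for otherwise we could contract it; this creates no cross, since linkages lift. The same holds for the edges of $G[Y]$, and hence $V=R\cup S$.

As $X$ is connected but not an interval, some edge $vx$ of $G[X]$ joins vertices that are not consecutive. Write
\[
\Omega=(v,a_1,\dots,a_p,x,b_q,\dots,b_1),\qquad p,q\ge1,
\]
and let $I$ and $J$ be the sets of the $a_i$ and of the $b_j$. If $p=q=1$ and the pair $\{v,x\}$ or the pair $\{a_1,b_1\}$ is contained in neither $R$ nor $S$, then $R$ and $S$ do not cross. So this does not occur.

Suppose first that $v,x\in R$. Since $G-\{v,x\}$ is connected and there is no cross, one of $I,J$ avoids $S$, say $J$. As runs are single vertices, $q=1$ and $v,x\in S$. By the same argument one of $I,J$ avoids $R$. It must be $I$, so $p=1$. Now $a_1\notin R$ and $b_1\notin S$, which we have just excluded. The case $v,x\in S$ is symmetric.

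We may therefore assume that $v\in R\setminus S$ and $x\in S\setminus R$, and that $p\ge2$. As runs are single vertices, $a_1,b_1\in S$ and $a_p,b_q\in R$. In particular, both terminal sets have at least three elements in $G$ and in $G/vx$. By Theorem~\ref{thm:guide} and Lemma~\ref{lem:uncontract}, $G$ has a guide $\Omega^*$ in which $v$ and $x$ are consecutive. Read $\Omega^*$ as a linear order $<$ from $v$ to $x$. By Lemma~\ref{lem:guide}, the link forms of $\Omega$ and $\Omega^*$ have the same kernel on $L$. Hence, for distinct $r\in R\setminus\{v\}$ and $s\in S\setminus\{x\}$, the pairs $\{v,r\}$ and $\{x,s\}$ interlace in $\Omega$ if and only if $s<r$. Taking $(r,s)$ to be $(a_p,a_1)$, $(a_p,b_1)$, $(b_q,b_1)$ (if $q\ge2$) and $(b_q,a_1)$, we obtain
\[
a_1<a_p<b_1\le b_q<a_1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $G$ be $2$-connected, and let $\Omega$ be a cyclic ordering of $R\cup S$ in which $R$ and $S$ cross. Then $\Omega$ is cross-free if and only if $(G^\Omega,t_1,\dots,t_m)$ is nearly planar.
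\end{lemma}
\begin{proof}
The linkages of $G^\Omega$ described in Theorem~\ref{thm:twopaths} correspond to the linkages of $G$ whose ends alternate in $\Omega$ and lie in four distinct runs. Every cross is of this kind. If there is no cross, then Lemma~\ref{lem:runs} shows that there is no linkage of this kind.
\end{proof}

\section{Linkages and Blocks}

We first reduce to connected graphs, and then to blocks.

\begin{lemma}\label{lem:components}
For every graph $G$,
\[
P=\bigoplus_KP(K;R\cap K,S\cap K)\ \oplus\ \bigoplus_{K\ne K'}\Zo{R\cap K}\otimes\Zo{S\cap K'},
\]
where $K$ and $K'$ range over the components of $G$.
\end{lemma}
\begin{proof}
Each path lies in one component, and paths in different components are disjoint.
\end{proof}

For the rest of this section, $G$ is connected and has an edge, and $R,S\ne\emptyset$. Let $T$ be the tree whose nodes are the vertices and the blocks of $G$, each block being adjacent to the vertices it contains. Root $T$ at a vertex of $G$. For a node $t$, let $W_t$ be the set of vertices of $G$ among $t$ and its descendants. The parts of $\Pi_t$ are the sets $W_u$ for the children $u$ of $t$, the set $\{t\}$ if $t$ is a vertex, and the set $V\setminus W_t$ if $t$ is not the root. This has two consequences.
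\begin{itemize}
\item[(T1)] The sets $W_t$ and $V\setminus W_t$ are connected or empty.
\item[(T2)] If $u$ is $t$ or a descendant of $t$, then $V\setminus W_t$ lies in one part of $\Pi_u$. For every other node $u$, the set $W_t$ lies in one part of $\Pi_u$.
\end{itemize}
Let $\Psi:M\to\bigoplus_tM(R_t,S_t)$ be the map $z\mapsto(z_t)_t$, where $t$ ranges over all nodes.

\begin{lemma}\label{lem:kernel}
The kernel of $\Psi$ is contained in $P$.
\end{lemma}
\begin{proof}
Let $z\ne0$ and $\Psi(z)=0$. We use induction on the total number of nonzero rows and columns of $z$. There are at least two nonzero rows. So we can choose a node $t$, as far from the root as possible, such that $W_t$ contains the indices of two nonzero rows or of two nonzero columns. By symmetry, assume that rows $r,r'\in W_t$ are nonzero.

Each part of $\Pi_t$ inside $W_t$ indexes at most one nonzero row and at most one nonzero column. Hence a nonzero entry $z(r,s)$ with $s\in W_t$ would be an entry of $z_t=0$. So row $r$ is an element $y$ of $\Zo{S\setminus W_t}$. The tensor $(r-r')\otimes y$ lies in $P$ by (T1), and in the kernel of $\Psi$ by (T2). Subtracting it from $z$ clears row $r$ and creates no new nonzero row or column.
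\end{proof}

\begin{lemma}\label{lem:image}
We have $\Psi(P)=\bigoplus_BP(B;R_B,S_B)$, where $B$ ranges over the blocks and the coordinates at the vertices are zero.
\end{lemma}
\begin{proof}
Let $z$ be the tensor of a linkage. For a vertex $v$, one of the two paths avoids $v$ and so lies in one part of $\Pi_v$. Hence $z_v=0$. For a block $B$, either one of the paths has both ends in one part of $\Pi_B$, and $z_B=0$, or the paths meet $B$ in a linkage with tensor $z_B$.

Conversely, take a linkage of $B$ with ends in $R_B$ and $S_B$. Its four ends lie in distinct parts of $\Pi_B$. Within these parts we can prolong it to a linkage of $G$ with ends in $R$ and $S$. The tensor $z$ of this linkage has the prescribed $z_B$. For any other block $B'$, all parts of $\Pi_B$ but one lie in a single part of $\Pi_{B'}$. That part contains at least three of the four ends, so $z_{B'}=0$.
\end{proof}

Deleting an edge of $T$ divides $V$ into two sets. Call the edge \emph{essential} if both sets meet both $R$ and $S$, and let $e$ be the number of essential edges.

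\begin{lemma}\label{lem:rank}
The rank of $\Psi(M)$ is $\sum_t\rank M(R_t,S_t)-e$.
\end{lemma}
\begin{proof}
List the nodes so that parents precede their children. Let $F_t$ be the module of all $z\in M$ with $z_u=0$ for every node $u$ preceding $t$, and let $N_t=\{z_t:z\in F_t\}$. The rank of $\Psi(M)$ is the sum of the ranks of the $N_t$. For the root, $N_t=M(R_t,S_t)$. For any other node, put $U=V\setminus W_t$. We claim that
\[
N_t=\{y\in M(R_t,S_t):y(U,U)=0\}.
\]
If $z\in F_t$, then $z(U,U)=z(W_t,W_t)$ is an entry of $z_u$ for the parent $u$ of $t$, and so it is zero. Conversely, let $y\ne0$ with $y(U,U)=0$. Choose parts $X_0\in R_t$ and $Y_0\in S_t$ different from $U$. By \eqref{eq:expand}, $y$ is a combination of tensors $c(XX_0;YY_0)$ with $(X,Y)\ne(U,U)$. Replace $X,X_0$ by vertices of $R$ in them, and $Y,Y_0$ by vertices of $S$ in them. The resulting tensor has a factor supported in $W_t$, so it lies in $F_t$ by (T2). This proves the claim.

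The form $y\mapsto y(U,U)$ is nonzero on $M(R_t,S_t)$ exactly when the edge from $t$ to its parent is essential. The lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:two} and~\ref{thm:blocks}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemma~\ref{lem:twoterminals} covers split graphs. Otherwise $G$ has a guide, by Theorem~\ref{thm:guide}, and $L/P$ is $0$ or $\Z$, by Lemma~\ref{lem:guide}.

$(1)\Rightarrow(2)$. If $P\ne L$, then the guide is cross-free and its link form is nonzero on $L$. So $R$ and $S$ cross in it, by Lemma~\ref{lem:cross}, and Lemma~\ref{lem:planar} gives (2).

$(2)\Rightarrow(3)$. The ordering in (2) is cross-free by Lemma~\ref{lem:planar}. Now apply Lemma~\ref{lem:guide}.

$(3)\Rightarrow(1)$. This follows from Lemma~\ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By Lemma~\ref{lem:kernel}, $z\in P$ if and only if $\Psi(z)\in\Psi(P)$. So the first assertion follows from Lemma~\ref{lem:image}, and $M/P\cong\Psi(M)/\Psi(P)$.

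An edge $vB$ of $T$ is essential if and only if $v\in R_B\cap S_B$ and $|R_B|,|S_B|\ge2$. Hence $e=\sum_B\delta(R_B,S_B)+b$. By Lemma~\ref{lem:delta},
\[
\rank M(R_B,S_B)-\rank P(B;R_B,S_B)=\delta(R_B,S_B)+q_B.
\]
Lemmas~\ref{lem:image} and~\ref{lem:rank} now give
\[
\rank M/P=\sum_{v\in V}(|R_v|-1)(|S_v|-1)+\sum_Bq_B-b,
\]
and it remains to subtract $\rank M/L=\delta(R,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\overline P(G;R,S)$ be the common kernel of the link forms that vanish on $P$. By Lemma~\ref{lem:forms}(1), we must show that $\overline P\subseteq P$. Parts (2) and (3) of that lemma give two rules.
\begin{itemize}
\item[(a)] If a form $z\mapsto z(X,Y)$ vanishes on $P$, then it vanishes on $\overline P$.
\item[(b)] If $\alpha\otimes\beta$ maps $P(G;R,S)$ into $P(G';R',S')$, then it maps $\overline P(G;R,S)$ into $\overline P(G';R',S')$.
\end{itemize}
Let $z\in\overline P$. We may assume that $|R|,|S|\ge2$. By (a), $z\in L$.

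If $G$ is a single edge, then $L=0$. If $G$ is $2$-connected and split, then $z\in P$ by (a) and Lemma~\ref{lem:twoterminals}. If $G$ is $2$-connected and not split, then $z\in P$ by Theorem~\ref{thm:guide} and Lemma~\ref{lem:guide}.

Let $G$ be connected. By Lemma~\ref{lem:image} and (a), $z_v=0$ for every vertex $v$. By the same lemma and (b), $z_B\in\overline P(B;R_B,S_B)=P(B;R_B,S_B)$ for every block $B$. So $z\in P$ by Theorem~\ref{thm:blocks}.

Finally, let $G$ be arbitrary. For each component $K$ and all $r\in R$ and $s\in S$, the forms $z(K,\{s\})$ and $z(\{r\},K)$ vanish on $P$. By (a), $z=\sum z_{KK'}$ with $z_{KK'}\in\Zo{R\cap K}\otimes\Zo{S\cap K'}$. Suppose that $K$ meets both $R$ and $S$. Choose $\alpha:R\to R\cap K$ and $\beta:S\to S\cap K$ to be the identity on $K$ and constant outside $K$. Then $\alpha\otimes\beta$ maps $z$ to $z_{KK}$, and it maps $P$ into $P(K;R\cap K,S\cap K)$. By (b) and the connected case, $z_{KK}\in P(K;R\cap K,S\cap K)$. Hence $z\in P$ by Lemma~\ref{lem:components}.

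The cross-free link forms embed $M/P$ in a direct sum of finitely many copies of $\Z$. So $M/P$ and its subgroup $L/P$ are free.
\end{proof}

\section{Proof of Theorem~\ref{thm:torsion}}

First let $k=3$. Start with a complete graph on $\{a,s_0,r_1,r_2,r_3\}$. Add vertices $s_1,s_2,s_3$ and two adjacent vertices $b,h$, both joined to $s_1$, $s_2$ and $s_3$. Add the four edges $ah$, $r_1s_1$, $r_2s_2$ and $r_3s_3$. The resulting graph $G$ is $3$-connected. Indeed, if $b$ and $h$ are deleted, then each $s_i$ remains attached to the complete graph. If any other two vertices are deleted, then both halves remain connected and one of the four edges survives. Put
\[
R_1=\{r_1,r_2,r_3\},\qquad R_2=\{s_0,s_1,s_2,s_3\},\qquad R_3=\{a,b\}.
\]

Let $Q_1,Q_2,Q_3$ be disjoint paths, where $Q_n$ joins two distinct vertices of $R_n$. Let $r_j,r_l$ be the ends of $Q_1$, where $\{i,j,l\}=\{1,2,3\}$. Then $Q_2$ and $Q_3$ lie in $G-\{r_j,r_l\}$. In this graph, $s_j$ and $s_l$ are adjacent only to $b$ and $h$, and $s_0$ is adjacent only to $a$ and $r_i$. If $Q_3$ contains $h$, then $Q_2$ must join $s_0$ and $s_i$. If $Q_3$ avoids $h$, then it uses the edge $r_is_i$, and $Q_2$ must join $s_j$ and $s_l$. Both cases occur: take $Q_1=r_jr_l$, and take $(Q_2,Q_3)$ to be $(s_0r_is_i,\ ahb)$ or $(s_jhs_l,\ ar_is_ib)$.

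Put $x_1=r_2-r_3$, $x_2=r_3-r_1$ and $x_3=r_1-r_2$. The module $\Zo{R_1}\otimes\Zo{R_2}\otimes\Zo{R_3}$ has the generators
\[
g_{ij}=x_i\otimes(s_j-s_0)\otimes(a-b)\qquad(1\le i,j\le3)
\]
and the defining relations $g_{1j}+g_{2j}+g_{3j}=0$. We have shown that $P(G;R_1,R_2,R_3)$ is generated by the elements $g_{ii}$ and $g_{ij}-g_{il}$ with $\{i,j,l\}=\{1,2,3\}$. Write $g_i$ for the common image of $g_{ij}$ and $g_{il}$ in the quotient. The quotient then has the presentation
\[
\langle g_1,g_2,g_3\mid g_2+g_3=g_1+g_3=g_1+g_2=0\rangle\cong\Z/2\Z.
\]

For $k>3$, add $2(k-3)$ new vertices, each adjacent to all other vertices, and divide them into pairs $R_4,\dots,R_k$. The new graph is $(2k-3)$-connected. In a system of disjoint paths with nonzero tensor, every new vertex is an end of one of the last $k-3$ paths, so the first three paths lie in the original graph. The last $k-3$ paths can always be taken to be single edges. Hence the quotient is again $\Z/2\Z$. \qed

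\end{document}
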